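\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\nul}{nul}

\title{The Exact Rank of Sparse Random Graphs near the Karp--Sipser Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glasgow, Kwan, Sah and Sawhney proved that for each constant $c\ne e$, the corank of the adjacency matrix of $\mathbb G(n,c/n)$ is with high probability the number of isolated vertices left by Karp--Sipser leaf removal, plus the number of ``special'' cycles in the remaining core. They left open what happens as $c$ approaches $e$.

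We determine exactly where their formula is valid. For $p=O(1/n)$, it holds with high probability in $\mathbb G(n,p)$ if and only if $n^{1/3}|np-e|\to\infty$. Similarly, in a random graph with $n$ vertices, $n+t$ edges and minimum degree at least 2, where $1\le t=O(n)$, special cycles account for the corank with high probability if and only if $t/n^{3/4}\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Dense discrete random matrices are usually nonsingular. Koml\'os~\cite{Kom} proved this for matrices with independent entries, and Costello, Tao and Vu~\cite{CTV} proved it for symmetric ones, such as the adjacency matrix $A(G)$ of a dense random graph $G\sim\mathbb G(n,p)$. When $G$ is sparse, isolated vertices and other small configurations create linear dependencies. The problem is then to show that visible obstructions explain the whole corank, with high probability (whp).

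Costello and Vu~\cite{CV} did this for $p=\Omega(\log n/n)$, and DeMichele, Glasgow and Moreira~\cite{DGM} did it for $np\to\infty$. For $p=c/n$, Bordenave, Lelarge and Salez~\cite{BLS} found the rank up to an error $o(n)$. Glasgow, Kwan, Sah and Sawhney~\cite{GKSS} then answered a question of Vu by finding its exact value for every constant $c\ne e$.

The excluded value is the threshold at which leaf removal starts to leave a linear-sized core~\cite{KS,AFP}. Budzinski and Contat~\cite{BC}, building on their work with Curien~\cite{BCC}, have since shown that the core of $\mathbb G(n,e/n)$ has order $n^{3/5}$ vertices. The proof of the rank formula in \cite{GKSS} rests on a limit theorem with no rate, and on a core whose average degree is bounded away from 2. It therefore gives no explicit range with $np\to e$. In this paper we find the optimal range.

\subsection{Exactly characterising the rank}

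\begin{definition}
\emph{Leaf removal} repeatedly deletes a vertex of degree 1 together with its neighbour. When no such vertex remains, let $i(G)$ be the number of isolated vertices, and let $\core(G)$ be the graph on the other remaining vertices.

An induced cycle in a graph $H$ is \emph{special} if its length is divisible by 4 and every second vertex has degree 2 in $H$. Let $s(H)$ be the number of special cycles, where those that are components of $H$ are counted twice.
\end{definition}

The formula of \cite[Theorem~1.7(A)]{GKSS} is
\begin{equation}\label{eq:formula}
\corank A(G)=i(G)+s(\core(G)).
\end{equation}

\begin{theorem}\label{thm:main}
Let $p=O(1/n)$ and $G\sim\mathbb G(n,p)$.
\begin{enumerate}
\item If $n^{1/3}|np-e|\to\infty$, then \eqref{eq:formula} holds whp.
\item If $n^{1/3}|np-e|=O(1)$, then \eqref{eq:formula} fails with probability bounded away from zero.
\end{enumerate}
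\end{theorem}

By passing to subsequences, \eqref{eq:formula} holds whp exactly when the condition in (1) is satisfied. One might hope to extend the formula to all $p$ by adding a few more types of obstruction. The next result rules this out.

\begin{theorem}\label{thm:universal}
Suppose that $n^{1/3}(e-np)$ lies between two positive constants. Fix a connected cubic multigraph $\Gamma$, and assign a residue class modulo 4 to each of its edges. With probability bounded away from zero, $\core(\mathbb G(n,p))$ has a component that is a subdivision of $\Gamma$ with path lengths in the assigned classes.
\end{theorem}

The corank of such a component depends only on $\Gamma$ and the residues. So any rule that treats the components of the core separately, and is correct whp for all $p$, must compute the rank of every subdivided cubic graph.

\subsection{Degree-constrained random graphs}

Let $\mathcal K(n,m,2)$ be the uniform distribution on graphs with $n$ labelled vertices, $m$ edges and minimum degree at least 2. Question~1.13 of \cite{GKSS} asks about the rank of $\mathcal K(n,n+t,2)$ when $t=o(n)$. The following theorem, which is the main ingredient in Theorem~\ref{thm:main}, identifies when special cycles give the answer.

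\begin{theorem}\label{thm:K}
Let $1\le t=O(n)$ and $H\sim\mathcal K(n,n+t,2)$.
\begin{enumerate}
\item If $t/n^{3/4}\to\infty$, then $\corank A(H)=s(H)$ whp.
\item If $t=O(n^{3/4})$, then $\corank A(H)\ne s(H)$ with probability bounded away from zero.
\end{enumerate}
\end{theorem}

\subsection{Further directions}

We do not describe the rank inside the window $np=e+O(n^{-1/3})$. Theorem~\ref{thm:universal} limits what an exact description could look like there, but one with an error that is bounded in probability may exist. We also do not treat the bipartite formula \cite[Theorem~1.7(B)]{GKSS}, which requires control of the imbalance between the two sides of the core.

\subsection{Notation}

Ranks are over $\R$. The letter $C$ denotes a constant that may change from line to line, and $\tO$ hides powers of $\log n$. An event holds with \emph{overwhelming probability} if it fails with probability $O(n^{-k})$ for every $k$. We write $\Delta f(a)=f(a+1)-f(a)$, extend functions of an integer variable by linear interpolation, and omit rounding where it does not matter. The \emph{surplus} of a connected graph is its number of edges outside a spanning tree. Numbered references to \cite{GKSS} follow its first arXiv version.

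\section{Overview of the paper and proofs}

Section~\ref{sec:KS} deduces Theorems~\ref{thm:main} and~\ref{thm:universal} from Theorem~\ref{thm:K}. It follows leaf removal using a two-sided version of Kim's cut-off line~\cite{Kim}. As in \cite{BCC,BC}, it exploits the small fluctuations of the number of leaves near the end of the process. The rest of the paper proves Theorem~\ref{thm:K}.

\subsection{The skeleton}
Let $\eps=t/n\to0$. Suppressing the vertices of degree 2 leaves a nearly cubic \emph{skeleton} on $N\sim2t$ vertices, whose edges represent long paths. Only the lengths of these paths modulo 4 affect the corank. The edges of even length form a percolation with mean offspring about $1-\eps/2$, and special cycles are cycles of this percolation. It is subcritical exactly when $\eps^3N\to\infty$, that is, when $t/n^{3/4}\to\infty$. Otherwise it has components with several cycles, which break the formula (Section~\ref{sec:fail}).

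\subsection{Joining half-edges}
We build the skeleton one edge at a time, and follow the dimension of the solution space when some unpaired half-edges are left free and the others are set to zero. This dimension satisfies a discrete Hamilton--Jacobi inequality (Section~\ref{sec:systems}). Together with a cavity computation, the inequality shows that only solutions of small support survive until a large constant number of half-edges remain (Section~\ref{sec:joining}).

Random boundary conditions and cavity computations were used to find ranks up to an error $o(n)$ in \cite{CEGHR,HMZ}. The Hamilton--Jacobi viewpoint on mean-field models is developed in \cite{Mou}. Describing vertex conditions by Lagrangian subspaces is standard for quantum graphs~\cite{KoS}.

\subsection{Rank-boosting}
In Section~\ref{sec:boost} we remove the last bounded error by adding vertices of high degree and applying Littlewood--Offord estimates. This strategy comes from \cite{CTV,FKSS,GKSS}. Here the high-degree vertices are simulated by trees of even edges.

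\section{Preliminaries}

A cycle has corank 2 if its length is divisible by 4, and corank 0 otherwise. Isolated cycles therefore contribute equally to $\corank A(H)$ and $s(H)$, and we ignore them when comparing the two. Every special cycle carries a kernel vector, with entries alternately $\pm1$ on every second vertex.

\begin{theorem}[{\cite[Lemmas~5.1 and~4.5, Theorem~1.12(A1)]{GKSS}}]\label{thm:known}
Every graph $G$ satisfies $\corank A(G)=i(G)+\corank A(\core(G))$. Given its vertex set and number of edges, the core of $\mathbb G(n,p)$ is a uniformly random graph with minimum degree at least 2. Theorem~\ref{thm:K}(1) holds when $t=\Theta(n)$.
\end{theorem}

A configuration model with $\sum d_v^2=O(\sum d_v)$ is simple with probability $\Omega(1)$~\cite{Jan}. We also use the Littlewood--Offord inequality~\cite{Erd}, in the following standard form. If independent signs $\sigma_h$ take each value with probability at least $1/3$, and $k$ of the reals $a_h$ are nonzero, then every point probability of $\sum a_h\sigma_h$ is $O(k^{-1/2})$.

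\begin{theorem}[{\cite[Theorem~2 of the arXiv version]{DHLS}}]\label{thm:DHLS}
Consider configuration models on $N$ vertices whose degree distribution converges, with its third moment, to a law giving positive mass to 1. Suppose that $\sum d_v(d_v-1)/\sum d_v=1+(\lambda+o(1))N^{-1/3}$. Then the component sizes divided by $N^{2/3}$, jointly with the surpluses, converge in law. The limit consists of the excursion lengths of a reflected Brownian motion with parabolic drift, and the numbers of Poisson points under these excursions.
\end{theorem}

In particular, for each fixed $\eta>0$, with probability $\Omega(1)$ some component has surplus exactly 3 and at most $\eta N^{2/3}$ vertices. By passing to subsequences, this is uniform over bounded $\lambda$.

\section{Degree-constrained random graphs}

Let $H$ be a uniformly random simple graph with given positive degrees. Call the vertices whose degree is not 2 \emph{branch vertices}. Suppose that $n_2$ vertices have degree 2, that the branch vertices have $2M$ half-edges with $3\le M=o(n_2)$, and that their squared degrees sum to $O(M)$. The \emph{skeleton} is obtained by discarding isolated cycles and replacing each path between branch vertices by an edge $g$ of the same \emph{length} $\ell_g$. An edge is \emph{even} or \emph{odd} according to its length.

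Let $Q=n_2-\sum_g(\ell_g-1)$ be the number of vertices on isolated cycles. There are $Q!\,z(Q)$ simple 2-regular graphs on $Q$ vertices, where $\sum z(Q)x^Q=e^{-x/2-x^2/4}(1-x)^{-1/2}$. Thus $z(1)=z(2)=0$, and $z(Q)\asymp(Q+1)^{-1/2}$ otherwise. Given the skeleton and the lengths, the vertices of degree 2 can be placed in $n_2!\,z(Q)$ ways.

So the skeleton and lengths of $H$ come from the following \emph{length model}, conditioned on the result being simple. Pair the half-edges uniformly, and independently choose the lengths with probability proportional to $z(Q)$.

Put $\rho=n_2/(n_2+M)$. In the \emph{independent model}, the pairing is uniform, and the edges receive independent residues $r\in\{1,2,3,4\}$ with probabilities proportional to $\rho^r$.

\begin{lemma}\label{lem:lengths}
The length model has the following properties.
\begin{enumerate}
\item For each edge, $\Pr[\ell_g\le L]=O(L(1-\rho))$. The result is simple whp.
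\item An event determined by the pairing and the lengths modulo 4 has at most $O(1)$ times its probability in the independent model.
\item Shortening $O(1)$ edges of length more than 12, each by between 4 and 7, multiplies the probability of an outcome by $\Omega(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the $\ell_g-1$ to be independent and geometric with ratio $\rho$, and independently take $Q$ with weights $z(Q)\rho^Q$. The length model results from conditioning on $Q+\sum(\ell_g-1)=n_2$. With probability $\Omega(1)$ we have $Q\le1/(1-\rho)$, and the sum is negative binomial with mean $n_2$. By Stirling's formula, the conditioning event has probability $\Omega((1-\rho)/\sqrt M)$.

Its probability is $O((1-\rho)/\sqrt M)$ even if we are given $Q$ and one length. The same bound holds given $Q$ and all the residues, since the quotients $\lfloor(\ell_g-1)/4\rfloor$ are geometric and independent of the residues. This proves (2) and the estimate in (1).

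The skeleton has $O(1)$ loops and parallel pairs in expectation, and whp none of them contains an edge of length at most 2. This gives simplicity. Finally, (3) follows from the estimate on $z$.
\end{proof}

\begin{lemma}\label{lem:degrees}
Let $H\sim\mathcal K(n,n+t,2)$ with $t\ge1$ and $\eps=t/n\to0$. Let $N$ be the number of branch vertices, and $n_k$ the number of vertices of degree $k$. Whp $N=(2+o(1))t$ and
\begin{equation}\label{eq:tails}
\sum_{u\text{ branch}}\eps^{-0.9(d_u-3)}\le2N.
\end{equation}
Also $n_4/(\eps N)$ is bounded in probability, and if $\eps t\to\infty$ then whp $n_4\le1.6\eps N$.
\end{lemma}

\begin{proof}
First give each degree sequence with minimum at least 2 and sum $2n+2t$ a probability proportional to $\prod1/d_v!$. Always $n_3\le2t$ and $n_2\ge n-2t$. Replacing a pair of degrees $(k+1,2)$ by $(k,3)$ multiplies the probability by $(k+1)/3$. Double counting gives, for $k\ge3$ and $j\ge0$,
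\[
(k+1)(n-2t)\,\E n_{k+1}\le6t\,\E n_k,\qquad (j+1)(n-2t)\Pr[n_4=j+1]\le3t^2\Pr[n_4=j].
\]
So $\E n_k\le2t(2\eps)^{k-3}$, and $n_4$ is dominated by a Poisson variable with mean $(3+o(1))\eps t$. The claims follow for this distribution. Conditioning the associated configuration model on being simple gives $H$, and this event has probability $\Omega(1)$.
\end{proof}

Given such a degree sequence with $n_4=O(\eps N)$, we have $1-\rho=(3+o(1))\eps$. Let $p_0$ be the probability that an edge is even in the independent model. With sums over branch vertices,
\begin{equation}\label{eq:branching}
p_0=\frac{\rho}{1+\rho}=\frac12-\Big(\frac34+o(1)\Big)\eps,\qquad
\nu:=\frac{\sum d_u(d_u-1)}{\sum d_u}=2+\frac{4n_4}{3N}+o(\eps).
\end{equation}

\section{Karp--Sipser leaf removal}\label{sec:KS}

Let $c=2m/n$ lie in a compact subset of $(0,\infty)$. Give each of $2m$ half-edges an independent uniform vertex and an independent uniform label in $[0,c]$. A uniform pairing is simple with probability $\Omega(1)$, and is then a uniform graph with $m$ edges.

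We generate the pairing in \emph{rounds}. Choose a leaf, pair its half-edge with the other unpaired half-edge of smallest label, and delete both vertices. Then pair each remaining half-edge of the deleted neighbour, in turn, with the other unpaired half-edge of largest label. Our own choices ignore the labels.

Let $u$ and $w$ be the most recent smallest and largest labels used, starting from $0$ and $c$, and let $\lambda=w-u$. Given the history, the unpaired labels are independent and uniform in $(u,w)$, so each partner is uniformly random. At the start of a round, or at termination, let $S$ be the number of unpaired half-edges, $X$ the number of leaves, and $n_k$ the number of remaining vertices of degree $k$.

A step with $S'$ unpaired half-edges picks one of $k\ge2$ given unpaired half-edges of an undeleted vertex with probability $k/(S'-1)$. Multiplying over the steps, at the moment when $S$ half-edges remain,
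\begin{equation}\label{eq:untouched}
\E\,\#\{\text{undeleted vertices of degree at least }k\}\le n(2cS/n)^{k/2}/k!,
\end{equation}
where the count is zero if the process has already ended. In particular, whp no vertex has degree at least 4 once $S\le n^{0.4}$.

Define $w_c(\lambda)$ by $w_ce^{w_c}=ce^\lambda$, and put $r_c(\lambda)=1-w_c(\lambda)(1-e^{-\lambda})/\lambda$. This vanishes when $c=c^*(\lambda)$, where $\log c^*(2x)=x\coth x-\log(\sinh(x)/x)$. The derivative of the last expression is $1/x-x/\sinh^2x>0$. With $\sigma=|c-e|+n^{-1/3}$, Taylor expansion gives, for bounded $\lambda$,
\begin{equation}\label{eq:r}
r_c(\lambda)=\Theta(1)\cdot(c^*(\lambda)-c),\quad c^*(\lambda)=e+\Theta(\lambda^2),\quad r_c(\lambda)=r_c(0)+\frac{\lambda^2}{48}+O(\sigma\lambda+\lambda^3).
\end{equation}

\begin{lemma}\label{lem:crude}
Let $\mu_k=ne^{-w}\lambda^k/k!$. With overwhelming probability, all degrees are at most $\log n$, and whenever $S=\Omega(n^{1/6})$ we have
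\begin{gather*}
\lambda^2=\frac{cS}{n}\big(1+\tO(S^{-1/2})\big),\qquad n_k=\mu_k+\tO(\sqrt{\mu_k}+1)\quad(k\ge2),\\
w=ce^{-u}+\tO(n^{-1/2}),\qquad X/S=r_c(\lambda)+\tO(S^{-1/2}).
\end{gather*}
\end{lemma}

\begin{proof}
Each pairing decreases $\log\lambda$ by an independent exponential variable of mean $1/(S'-1)$, and decreases $S'$ by 2. This gives the first estimate.

A vertex remains with degree $k\ge2$ exactly when it has no label in $[0,u]$ and has $k$ labels in $(u,w)$. For fixed $u,w$, the second estimate is a Chernoff bound, after Poissonising the number of half-edges at the cost of a factor $O(\sqrt n)$. A union bound over a grid of mesh $n^{-2}$ makes it uniform.

It follows that $\bar\nu:=\sum k(k-1)n_k/S=ce^{-u}+\tO(S^{-1/2})$. In one round, the expected increase of $u$ is $(1+O(1/S))\lambda/S$, and the expected decrease of $w$ is $(\bar\nu+\tO(1/S))\lambda/S$. So $w-ce^{-u}$ has drift $\tO(n^{-1/2}/S)$ per round. Its increments are $\tO((nS)^{-1/2})$ with overwhelming probability, so Azuma's inequality gives the third estimate. The fourth follows from $X=S-\sum_{k\ge2}kn_k$.
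\end{proof}

\begin{lemma}\label{lem:fine}
Suppose $S_*=\Omega(n^{1/6})$ and $\sigma S_*\to\infty$. Whp $X/S=r_c(\lambda)+o(\sigma)$ whenever $S\ge S_*$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:crude} covers the process up to the first round with $S\le n^{3/4}$. After that $\lambda=O(n^{-1/8})$. Put $R=X/S$ and $\Xi=R-cS/(48n)$. By \eqref{eq:r}, it suffices to show that $\Xi$ stays within $o(\sigma)$ of its value $r_c(0)+o(\sigma)$ at that round. We stop if $S<S_*$, if $|\Xi-r_c(0)|>\sigma$, if an estimate in Lemma~\ref{lem:crude} fails, or if a vertex of degree at least 4 remains when $S\le n^{0.4}$. Until then, $R=O(\sigma+\lambda^2)$ and $\sum k^3n_k=O(S)$.

Let $b=\sum_{k\ge3}kn_k/S$ and $b'=\sum_{k\ge4}k(k-3)n_k/S$. Then $2n_2/S=1-R-b$ and $\bar\nu=1-R+b+b'$. The changes in one round satisfy
\[
\E\Delta X=-1-R+\bar\nu(2n_2/S-R)+O(1/S),\qquad \E\Delta S=-2-2\bar\nu+O(1/S).
\]
Since $\Delta R=(\Delta X-R\Delta S)/(S+\Delta S)$, we obtain
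\[
S\,\E\Delta\Xi=b'-b^2-bb'+Rb+\frac{cS}{48n}(2+2\bar\nu)+O(1/S).
\]
By Lemma~\ref{lem:crude}, $b,b'=O(n^{-1/8})$. Up to errors $O(\sigma n^{-1/8}+n^{-3/8}+1/S)$, the five terms on the right are $\lambda^2/6$, $-\lambda^2/4$, $0$, $0$ and $\lambda^2/12$. (For the first term, use $b'=0$ when $S\le n^{0.4}$.) They cancel. The total drift is therefore $O((\sigma n^{-1/8}+n^{-3/8})\log n+1/S_*)=o(\sigma)$.

Except with probability $O(R+b+1/S)$, a round meets just two further vertices, both of degree 2, and then $\Delta X=0$ and $\Delta S=-4$. So the conditional variance of $\Delta\Xi$ is
\[
O\Big(S^{-2}\Big(\sigma+\lambda^2+\frac1S+\frac1S\sum_{k\ge3}k^3n_k\Big)\Big).
\]
By \eqref{eq:untouched}, the total variance is $O(\sigma/S_*+(nS_*)^{-1/2}+S_*^{-2})$. This is $o(\sigma^2)$, because $\sigma^3n\ge1$. Doob's inequality completes the proof.
\end{proof}

\subsection{Deductions}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:universal}, assuming Theorem~\ref{thm:K}]
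If $np\to0$ then $G$ is whp a forest, and its core is empty. So we may assume that $np$ is bounded away from zero. Condition on the number $m$ of edges, noting that $c=2m/n$ is whp within $n^{-0.4}$ of $np$. Let the core have $v$ vertices and $v+t$ edges. By Theorem~\ref{thm:known}, we only need to locate $v$ and $t$.

\emph{Case 1: $n^{1/3}(c-e)\to\infty$.} Take $S_*=n^{0.6}$. Near $S=S_*$ we would have $r_c(\lambda)\le-\Omega(\sigma)$, which contradicts Lemma~\ref{lem:fine}. So whp the process ends earlier, with $r_c(\lambda)=o(\sigma)$ and hence $\lambda^2\asymp\sigma$. By Lemma~\ref{lem:crude}, $v\asymp n\lambda^2$ and $t\asymp n\lambda^3$. Thus $t=O(v)$ and $t^4/v^3\asymp n\sigma^3\to\infty$, and Theorem~\ref{thm:K}(1) applies.

\emph{Case 2: $n^{1/3}(e-c)\to\infty$.} Take $S_*=n^{1/3}(\sigma n^{1/3})^{-1/2}$. Now $r_c(\lambda)=\Omega(\sigma)$ for all $\lambda$, so whp the process does not end while $S\ge S_*$. As $S_*=o(n^{1/3})$, \eqref{eq:untouched} shows that whp the core is a union of cycles. So \eqref{eq:formula} holds.

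\emph{Case 3: $c=e+O(n^{-1/3})$.} Fix a small $\zeta>0$ and an integer $k_0\ge3$. Lemma~\ref{lem:fine} applies to $S_*=Kn^{1/3}$ whenever $K\to\infty$. So for a large constant $K$, with probability at least $1-\zeta$ we have $|X/S-r_c(\lambda)|\le\zeta\sigma$ whenever $S\ge Kn^{1/3}$.

If the process reaches $S\le n^{0.4}$, it then has $\Theta(n^{0.1})$ vertices of degree 3. Continue it, after termination if necessary, by pairing other half-edges with random partners. Each of these vertices is untouched until $S=Kn^{1/3}/2$ with probability $\Theta(K^{3/2}n^{-0.1})$, and these events are pairwise negatively correlated. By Chebyshev's inequality, at least $k_0$ of them survive with probability at least $1-\zeta$.

Combining these facts with Lemma~\ref{lem:crude} and \eqref{eq:untouched}, one of the following holds with probability $1-O(\zeta)$. This remains true after conditioning on simplicity.
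\begin{itemize}
\item[(i)] The process ends with $S\ge Kn^{1/3}$. Then $\lambda=O(n^{-1/6})$, so $v=\Omega(n^{1/3})$ and $1\le t=O(v^{3/4})$.
\item[(ii)] At the first round with $S<Kn^{1/3}$, the maximum degree is 3, $X=O(1)$, $k_0\le n_3=O(1)$ and $n_2\asymp n^{1/3}$.
\end{itemize}
In (ii), the remaining graph is uniform given its degrees. By Lemma~\ref{lem:lengths}, each of the boundedly many skeletons has probability $\Omega(1)$, and whp all lengths exceed $n^{1/4}$. Choose a skeleton in which the leaves are paired together, except possibly for one that is attached to a cubic vertex with a loop. The other cubic vertices survive leaf removal, so $v\ge n^{1/4}$ and $1\le t=O(1)$.

Thus with probability $\Omega(1)$ we have $v\ge n^{1/4}$ and $1\le t=O(v^{3/4})$, and Theorem~\ref{thm:K}(2) applies. This proves Theorem~\ref{thm:main}.

Under the hypothesis of Theorem~\ref{thm:universal}, $r_c(\lambda)=\Omega(\sigma)$, so (i) is impossible for small $\zeta$. Take $k_0$ to be at least the order of $\Gamma$, and choose a skeleton with $\Gamma$ as a component. Shortening each of its edges by between 4 and 7 produces the required residues. This map is boundedly many to one, so Lemma~\ref{lem:lengths}(3) completes the proof.
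\end{proof}

\section{Linear systems with legs}\label{sec:systems}

\begin{definition}
A \emph{system} is a finite-dimensional real vector space $\X$ with a set of $D$ \emph{legs}, and a linear map $\xi_h=(x_h,j_h)\colon\X\to\R^2$ for each leg $h$. We require the image of $\X$ in $(\R^2)^D$ to be Lagrangian, that is, equal to its orthogonal complement under the form $\sum_h(x_hj'_h-j_hx'_h)$.
\end{definition}

A \emph{vertex} of degree $d\ge3$ is the system of tuples $(x,j_1,\dots,j_d)$ with $\sum j_h=0$, where $\xi_h=(x,j_h)$. A \emph{cap} is the one-legged system $\{(0,j):j\in\R\}$.

Let $R_1(x,j)=(j,x)$, $R_2(x,j)=(-x,j)$ and $R_{\ell+2}=-R_\ell$. To \emph{join} two legs $h,h'$ by $R_\ell$, restrict to the subspace $\xi_{h'}=R_\ell\xi_h$ and forget these legs. Each $R_\ell$ is an involution that reverses the form, so the result is again a system, by linear symplectic reduction.

For a kernel vector of $A(H)$ and a half-edge $h$ at a branch vertex, let $x_h$ be the entry at that vertex and $j_h$ the entry at its neighbour along $h$. Along a path, entries at distance 2 are negatives of each other. Therefore, ignoring isolated cycles, $\ker A(H)$ is the system obtained from the branch vertices by joining each skeleton edge $g$ by $R_{\ell_g}$.

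For a set $S$ of legs, let $\X(S)$ consist of the vectors that vanish on all legs outside $S$, and let $\nul(S)=\dim\X(S)$. For distinct legs $h,h'\notin S$, define
\[
V_h(S)=\xi_h(\X(S+h)),\quad \delta_h(S)=\dim V_h(S)=\nul(S+h)-\nul(S),\quad \pi_{hh'}(S)=\delta_{h'}(S+h)-\delta_{h'}(S).
\]
The spaces $V_h(S)$ increase with $S$, so $\pi_{hh'}\ge0$. Taking orthogonal complements gives the duality
\begin{equation}\label{eq:dual}
\nul(S)-\nul(S^c)=2|S|-D.
\end{equation}
The \emph{profile} $f(a)$ of a system is the mean of $\nul(S)$ over sets of size $a$. It is convex, with increments in $[0,2]$.

A vector cannot be nonzero on exactly one half-edge of a vertex. Consequently,
\begin{equation}\label{eq:tree}
\text{a tree of vertices has $\nul(S)=0$ whenever $|S|\le1$.}
\end{equation}

A \emph{random join} uses $\pm R_1$ or $\pm R_2$. The index is uniform, and the sign is independent of it and takes each value with probability at least $1/3$. To \emph{pair down} a system is to apply random joins to uniformly random pairs of legs in succession.

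\begin{lemma}\label{lem:join}
A random join of $h,h'\notin S$ increases $\nul(S)$ by some $W\in\{0,1,2\}$. Writing $\delta=\delta_h(S)$, $\delta'=\delta_{h'}(S)$ and $\pi=\pi_{hh'}(S)$, we have, for $1<q\le1.2$,
\[
\E W\le\frac{\delta\delta'}2+2\pi,\qquad \E q^W\le1+\frac{q^{\delta+\delta'+\pi}-q^\delta-q^{\delta'}+1}{2(q-1)}.
\]
\end{lemma}

\begin{proof}
Let $V\subseteq\R^4$ be the image of $\X(S+h+h')$ on the two legs. Then $W$ is the dimension of the intersection of $V$ with the graph of the reflection, so $W\le2$. If $\pi\ge1$, the second bound is at least $3/2\ge q^2$, and both bounds hold.

If $\pi=0$, then $V=V_h(S)\oplus V_{h'}(S)$. For $\{\delta,\delta'\}$ containing 0, equal to $\{1,2\}$, or equal to $\{2\}$, we get $W=0,1,2$ respectively. If $\delta=\delta'=1$, then $W\le1$. In this case $\Pr[W=1]\le1/2$, because $R_1$ and $R_2$ differ by a quarter-turn and so send any line to different lines. Both bounds follow in each case.
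\end{proof}

The next lemma is our Hamilton--Jacobi estimate.

\begin{lemma}\label{lem:HJ}
Let $D$ be large and $10\sqrt D\le D'\le D/2$. Pair down a system with $D$ legs and profile $f$, until it has $D'$ legs and profile $f'$. With probability at least $1-\exp(-D^{1/10})$,
\[
f'(D'/2)\le\Psi+3D^{3/5},\quad\text{where}\quad\Psi=\max_{0\le y\le1}\Big\{f\big(D'/2+y(D-D')\big)-y^2(D-D')\Big\}.
\]
\end{lemma}

\begin{proof}
Let $L=\lceil\sqrt D\rceil$, $\kappa=1/L$, $q=e^\kappa$ and $\gamma=1/(2(q-1))\le L/2$. Let $Z_d(a)=\E q^{\nul(S)}$, where the system has been paired down to $d$ legs and $S$ is a random set of size $a$. Both $Z_d(a+1)/Z_d(a)$ and $Z_{d-2}(a)/Z_d(a)$ lie in $[1,q^2]$. Lemma~\ref{lem:join} gives $Z_{d-2}\le Z_d+\gamma\Delta^2Z_d$.

The same inequality holds for the averages $\bar Z_d(a)=L^{-2}\sum_{0\le k,k'<L}Z_d(a+k+k')$, which we consider for $0\le a\le d-2L$. Note that
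\[
\Delta^2\bar Z_d(a)=L^{-2}\big(Z_d(a+2L)-2Z_d(a+L)+Z_d(a)\big).
\]
Each of these three values is $O(\bar Z_d(a))$, and changes by a factor $1+O(\kappa)$ if $(d,a)$ is replaced by $(d-2,a-1)$. Hence
\begin{equation}\label{eq:implicit}
\bar Z_{d-2}(a)-\gamma\Delta^2\bar Z_{d-2}(a-1)\le(1+O(\kappa^2))\bar Z_d(a).
\end{equation}

Let $a_0=\lfloor D'/2\rfloor$ and $s_d=d-D'+K$, where $K$ is a large absolute constant. Put
\[
m_d=\max_a\big\{\log\bar Z_d(a)-\kappa(a-a_0)^2/s_d\big\}.
\]
The increments of $\log\bar Z_d$ lie in $[0,2\kappa]$. So a maximiser has the form $a_0+ys_d$ with $y\in[0,1]$, and it is an interior point of the range because $D'\ge10\sqrt D$.

Let $a=a_0+ys$ be a maximiser for $d-2$, where $s=s_{d-2}$. Then $\bar Z_{d-2}(a\pm1)\le e^{\kappa(\pm2y+1/s)}\bar Z_{d-2}(a)$, so
\[
\gamma\Delta^2\bar Z_{d-2}(a-1)\le\big(2\kappa y^2+O(1/s+\kappa^2)\big)\bar Z_{d-2}(a).
\]
By \eqref{eq:implicit}, $\log\bar Z_{d-2}(a)\le\log\bar Z_d(a)+2\kappa y^2+O(1/s+\kappa^2)$. On the other hand, $(a-a_0)^2(1/s-1/(s+2))=2y^2-O(1/s)$. Therefore $m_{d-2}\le m_d+O(1/s+\kappa^2)$, and $m_{D'}\le m_D+O(\log D)$.

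Exchanging one element of $S$ changes $\nul(S)$ by at most 2. The Azuma--Hoeffding bound for exponential moments gives $\log\bar Z_D(a)\le\kappa f(a)+O(1)$, so $m_D\le\kappa\Psi+O(1)$. By Jensen's inequality,
\[
\E e^{\kappa f'(a_0)}\le Z_{D'}(a_0)\le e^{m_{D'}}\le e^{\kappa\Psi+O(\log D)}.
\]
Markov's inequality now gives the result.
\end{proof}

\section{Joining up the skeleton}\label{sec:joining}

In this section and the next, $\eps\to0$ and $\eps^3N\to\infty$. An \emph{odd pair} consists of two cubic vertices joined by $\pm R_1$.

\begin{definition}
An \emph{ensemble} is a collection of systems, called \emph{pieces}, with $(3+o(1))N$ legs in total. It may contain $O(1)$ \emph{exceptional} pieces, each of dimension $O(1)$. The other pieces are trees of vertices, and satisfy the following conditions.
\begin{enumerate}
\item[(E1)] Those with four legs are single vertices, of which there are at most $(1.6+o(1))\eps N$, or odd pairs, of which there are at least $(2.25-o(1))\eps N$.
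\item[(E2)] The number with $d$ legs is $O(\eps^{0.8(d-3)}N)$, uniformly in $d$.
\end{enumerate}
\end{definition}

Deleting a piece from an ensemble leaves an ensemble.

Take the independent model for a degree sequence as in Lemma~\ref{lem:degrees}, with $n_4\le1.6\eps N$. The parity of an edge is independent of the sign of its reflection. So we may declare each edge \emph{rigid} with probability $1-2p_0=(3/2+o(1))\eps$, make the rigid edges odd, and use random joins for the others.

\begin{lemma}\label{lem:rigid}
Whp the components formed by the rigid edges are an ensemble.
\end{lemma}

\begin{proof}
The expected number of rigid cycles is at most $\sum_{k\ge1}(C\eps)^k=o(1)$. A tree on $k$ given vertices has $d=3+\sum(d_u-3)+(k-1)$ legs. There are at most $k!\prod4^{d_u}$ ways to form such a tree, and each is present and rigid with probability at most $(C\eps/N)^{k-1}$. By \eqref{eq:tails}, the expected sum of $\eps^{-0.8(d-3)}$ over rigid trees with $k\ge2$ is at most $N\sum_{k\ge2}(C\eps^{0.2})^{k-1}=o(N)$. With \eqref{eq:tails}, this gives (E2).

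Whp there are $(9/4+o(1))\eps N$ rigid edges. By (E2), all but $o(\eps N)$ of them lie in odd pairs, which gives (E1).
\end{proof}

Given the rigid edges, the skeleton is obtained by pairing down this ensemble completely.

Now fix any ensemble, and let $\X_D$ be the result of pairing it down to $D$ legs. Let $F_D$ be the expected profile of $\X_D$, and put $Y_D=\Delta F_D$. Thus $Y_D(a)=\E\delta_h(S)$ and $\Delta Y_D(a)=\E\pi_{hh'}(S)$, for a random set $S$ of size $a$ and random legs outside it. We take $N$ large in terms of the constants defining the ensemble. The constants in Lemmas~\ref{lem:coarse} and~\ref{lem:transport} are then absolute.

\subsection{A coarse bound at every scale}

\begin{lemma}\label{lem:coarse}
Let $D\le N^{0.63}$, and let $S$ be a random set of $a\le D/3$ legs of $\X_D$. With probability $1-O(\exp(-D^{1/10}))$, the average of $\delta_h(S)$ over $h\notin S$ is $O(D^{-1/50})$. Consequently,
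\begin{equation}\label{eq:quadratic}
\E[\delta_h(S)\delta_{h'}(S)]=O\big(D^{-1/50}Y_D(a)+\exp(-D^{1/10})\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $D$ is large. Call a system with $D$ legs \emph{good} if its profile satisfies $f(D/2)-f(0)\le D^{49/50}$. We show that $\X_D$ is good with the stated probability.

First suppose that $N^{0.63}\le D\le3N^{0.63}$. For a piece $P$ with $d$ legs, include each leg in $S$ with probability $\tau$, and put $\phi_P(\tau)=\E\nul(S)-d\tau^2$. By \eqref{eq:dual}, $\phi_P(\tau)=\phi_P(1-\tau)$. For a tree with three or four legs, \eqref{eq:dual} and \eqref{eq:tree} leave only the values $\nul(S)$ with $|S|=2$ to be found. These are 1 if the two legs are at the same vertex, and 0 for legs at different vertices of an odd pair. It follows that
\[
\frac{\phi_P(\tau)}{\tau^2(1-\tau)^2}=\begin{cases}0&\text{for a cubic vertex,}\\2&\text{for a vertex of degree 4,}\\-2&\text{for an odd pair.}\end{cases}
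\]
For any other tree this ratio is at most $2d^3$, by \eqref{eq:tree} and the symmetry of $\phi_P$.

Let $D_0$ be the total number of legs. By (E1), (E2) and convexity, the initial profile satisfies
\[
f(\tau D_0)\le D_0\tau^2-\eps N\tau^2(1-\tau)^2+O(1).
\]
If $\tau D_0=D/2+y(D_0-D)$, then $D_0\tau^2-y^2(D_0-D)\le D\tau(1-\tau)$. So Lemma~\ref{lem:HJ} applies with $\Psi\le D^2/(4\eps N)+O(1)$. Since $\eps N\ge N^{2/3}$, the system $\X_D$ is good with the required probability.

Next, pair down a good system from $3D$ legs to $D$ legs, and put $\eta=(3D)^{-1/50}$. By \eqref{eq:dual}, the expression defining $\Psi$ is invariant under $y\mapsto1-y$. For $y\le1/2$, convexity bounds it by
\[
f(0)+2\eta(D/2+2yD)-2y^2D\le f(0)+(\eta+2\eta^2)D.
\]
Joins cannot decrease $\nul(\emptyset)$. So by Lemma~\ref{lem:HJ}, the new system is good except with probability $\exp(-(3D)^{1/10})$. Summing over $3D,9D,\dots$ proves the claim.

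Finally, fix a good system. Let $\phi(S)$ be the mean of $\nul(S\cup T)-\nul(\emptyset)$ over sets $T$ of $D/6$ further legs. Then $\phi(S)$ is at least $D/6$ times the average of $\delta_h(S)$. Its mean is at most $D^{49/50}$, and exchanging one element of $S$ changes it by at most 2. Azuma's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:transport}
If $D\le N^{0.6}$ is larger than an absolute constant and $b\le F_{9D}(0)$, then
\[
F_D(D/4)-b\le(1+CD^{-1/100})\big(F_{9D}(D/3)-b\big)+\exp(-D^{1/100}/C).
\]
\end{lemma}

\begin{proof}
It suffices to take $b=F_{9D}(0)$. For $D\le d\le9D$, the function $G_d=F_d-b$ takes values in $[0,CD]$. By Lemma~\ref{lem:join} and \eqref{eq:quadratic}, for $a\le D/3$,
\[
G_{d-2}(a)\le G_d(a)+CD^{-1/50}\Delta G_d(a)+2\Delta^2G_d(a)+C\exp(-D^{1/10}).
\]
Let $\mu=D^{-99/100}$ and $W(a)=e^{-\mu|a-\lfloor7D/24\rfloor|}$. Then $|\Delta W|\le2\mu W$ and $\Delta^2W\le2\mu^2W$. Put $\Phi_d=\sum_{D/4\le a\le D/3}W(a)G_d(a)$. Summation by parts gives
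\[
\Phi_{d-2}\le(1+CD^{-101/100})\Phi_d+CDe^{-\mu D/25}.
\]
Apply this $4D$ times, and use that each $G_d$ is increasing.
\end{proof}

\subsection{A cavity estimate}

The bound in Lemma~\ref{lem:coarse} is much too weak to identify the kernel. The next lemma lets us improve it.

\begin{lemma}\label{lem:cavity}
For $N^{1/4}\le D\le N^{0.6}$,
\[
Y_D(D/16)\le\frac{C}{\eps D}\,Y_D(D/8)+\frac{CD}{\eps N}.
\]
\end{lemma}

\begin{proof}
For a piece $P$ with $d=O(\log N)$ legs, let $Y^P$ be the function $Y_{D+d-2}$ for the ensemble without $P$. In $\X_{D-2}$, all legs of $P$ are joined to other pieces with probability $1-O(dD/N)$. Removing $P$ then exposes a uniformly placed set $J$ of $d$ new legs. The original space $V_h(S)$ lies between the new spaces $V_h(S)$ and $V_h(S\cup J)$.

Undoing a random join shows in the same way that $Y_D(a)\le Y_{D-2}(a)\le Y_D(a+2)$. Hence
\begin{equation}\label{eq:sandwich}
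Y_D(a-d)-O(dD/N)\le Y^P(a)\le Y_D(a+2)+O(dD/N).
\end{equation}

Take $D/16\le a\le D/10$, and put $\mathcal E_d(a)=Y_D(a+d+2)-Y_D(a-d)+dD/N$. We estimate $Y_D(a)=\E\delta_h(S)$ by conditioning on the piece $P$ that contains $h$. Exceptional pieces contribute $O(1/N)$.

For any other piece, with probability $1-O(dD/N)$ its other legs are joined to a set $J$ of $d-1$ legs of other pieces. Remove $P$. What remains has the law defining $Y^P$, with $S$ and $J$ uniformly placed. In this system, the image of $\X(S\cup J)$ on $J$ equals $\bigoplus_{k\in J}V_k(S)$, except with probability at most
\[
\E\Big[\nul(S\cup J)-\nul(S)-\sum_{k\in J}\delta_k(S)\Big]\le d\big(Y^P(a+d)-Y^P(a)\big)=O(d\,\mathcal E_d(a)).
\]
Up to this error, we may compute $\delta_h(S)$ by restricting the other legs of $P$ to the randomly reflected spaces $V_k(S)$. We call these spaces the \emph{inputs}.

\emph{Cubic vertices.} If the reflected inputs are $U_1,U_2$, the output is $\{(x,-j_1-j_2):(x,j_k)\in U_k\}$. Its dimension is the average of the two input dimensions, unless exactly one input is a line $U$. In that case:
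\begin{itemize}
\item if the other input is $0$, the output has dimension 1 when $U=\{x=0\}$, and 0 otherwise;
\item if the other input is $\R^2$, the output has dimension 1 when $U=\{x=0\}$, and 2 otherwise.
\end{itemize}
A coordinate axis is reflected to $\{x=0\}$ with probability $1/2$, and any other line never is. So the expected output dimension differs from the average only when one input is a line that is not an axis. The difference is then $+1/2$ if the other input is $\R^2$, and $-1/2$ if it is $0$.

By Lemma~\ref{lem:coarse}, except with probability $O(1/N)$, at least as many legs have $\delta_k(S)=0$ as have $\delta_k(S)=2$. Since $J$ is uniform, the expected output dimension is at most $Y^P(a)+O(1/N)$.

\emph{Pieces with four legs.} By \eqref{eq:quadratic}, two inputs are nonzero with probability $o(Y^P(a))+O(1/N)$. Suppose that only the input at $k$ is nonzero. The output is then nonzero only if this input arrives at the same vertex as $h$ and contains $\{x=0\}$ after reflection. In that case it has dimension 1. The last condition has probability at most $\delta_k(S)/2$. So the expected output dimension is at most $(3/2+o(1))Y^P(a)+O(1/N)$ for a single vertex, and at most $(1/2+o(1))Y^P(a)+O(1/N)$ for an odd pair.

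\emph{Larger pieces.} By \eqref{eq:tree}, the output is zero if all inputs are zero. So its expected dimension is at most $2dY^P(a)$.

The leg $h$ lies in $P$ with probability $p_P=d_P/((3+o(1))N)$. By (E1) and (E2), the average of the multipliers $1$, $3/2+o(1)$, $1/2+o(1)$ and $2d$ under these probabilities is at most $1-\eps/3$. Using \eqref{eq:sandwich}, we conclude that
\[
\eps Y_D(a)\le C\sum_Pp_P\,d_P^2\,\mathcal E_{d_P}(a).
\]
Average over $D/16\le a\le D/10$. The average of $\mathcal E_d(a)$ telescopes to $O(dY_D(D/8)/D+dD/N)$, and $\sum p_Pd_P^3=O(1)$ by (E2). As $Y_D$ is increasing, the lemma follows.
\end{proof}

\subsection{Reaching a bounded number of legs}

\begin{proposition}\label{prop:bounded}
Let $D=O(1)$, and let $S$ be a random set of $\lfloor D/4\rfloor$ legs of $\X_D$. With probability at least $1-C\exp(-D^{1/100}/C)-o(1)$, where $C$ is absolute, the following hold.
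\begin{enumerate}
\item $\X_D(S)=\X_D(\emptyset)$.
\item The vectors of this space vanish on all legs of exceptional pieces.
\item There is a set of $o(\eps^2N)$ joins such that these vectors vanish on all other joins.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $D$ is large. Put $\Lambda=(\eps^3N)^{1/4}\to\infty$. Let $D_1$ be the member of $D,9D,81D,\dots$ in $[\Lambda/\eps,9\Lambda/\eps)$, so that $N^{1/4}\le D_1=O(N^{1/3})$. Write $\psi(d)=Y_d(d/16)$.

For $D_1\le d\le N^{0.6}$, convexity and Lemma~\ref{lem:transport} give
\[
Y_d(d/8)\le\frac Cd\big(F_d(d/4)-F_{9d}(0)\big)\le C\psi(9d)+O(1/N).
\]
By Lemma~\ref{lem:cavity}, it follows that
\[
\psi(d)\le\frac C{\eps d}\,\psi(9d)+\frac{Cd}{\eps N}.
\]
Iterate this from $d=D_1$. All the factors $C/(\eps d)$ are $o(1)$, and $\Omega(\log N)$ of them are below $N^{-0.2}$. Since $\psi\le2$, we obtain
\begin{equation}\label{eq:psi}
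\psi(D_1)=O\Big(\frac{D_1}{\eps N}\Big)=O(\eps\Lambda^{-3}).
\end{equation}
In particular, $F_{D_1}(D_1/16)-F_{D_1}(0)=O(\Lambda^{-2})$.

Now apply Lemma~\ref{lem:transport} at $D_1/9,D_1/81,\dots,D$, always with $b=F_{D_1}(0)$. The product of the factors is bounded, so
\[
F_D(D/4)-F_{D_1}(0)\le o(1)+C\exp(-D^{1/100}/C).
\]
Since $\X_{D_1}(\emptyset)\subseteq\X_D(\emptyset)\subseteq\X_D(S)$, these spaces coincide with the stated probability. It remains to prove (2) and (3) whp for $\X_{D_1}(\emptyset)$.

For (2), remove an exceptional piece, exposing a set $J$ of legs. If some vector was nonzero on a leg of that piece, then $\nul(J)>\nul(\emptyset)$. By \eqref{eq:sandwich} and \eqref{eq:psi}, this has probability $o(1)$.

For (3), recall that $Y_{D_1+2}\le Y_{D_1}$. So we can choose $a<D_1/16$ with $\Delta Y_{D_1+2}(a)=O(\psi(D_1)/D_1)=o(\eps^2)$. Take a random set $T$ of $a$ legs of $\X_{D_1}$. Let $\mathcal G$ be the event that at most $\eps D_1/\Lambda$ legs $k$ have $\delta_k(T)>0$. By \eqref{eq:psi}, $\mathcal G$ holds whp.

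Undo a uniformly random join, obtaining $\X_{D_1+2}$ with uniformly placed new legs $h,h'$. If some vector of $\X_{D_1}(\emptyset)$ was nonzero on this join, then $\pi_{hh'}(T)>0$ or $\delta_h(T)\delta_{h'}(T)>0$. The first event has probability $o(\eps^2)$.

On $\mathcal G$, at most $\eps D_1/\Lambda+2$ legs of the new system have $\delta_k(T)>0$. So the second event occurs together with $\mathcal G$ with probability $O((\eps/\Lambda+1/D_1)^2)=o(\eps^2)$. Markov's inequality gives (3).
\end{proof}

\section{Boosting the rank}\label{sec:boost}

We now prove Theorem~\ref{thm:K}(1). By Theorem~\ref{thm:known} and a subsequence argument, we may assume that $t=o(n)$. By Lemmas~\ref{lem:lengths} and~\ref{lem:degrees}, we may work in the independent model, with a fixed degree sequence satisfying \eqref{eq:tails} and $n_4\le1.6\eps N$. Then \eqref{eq:branching} gives $p_0\nu\le1-\eps/3$.

\subsection{Kernel vectors of small support}

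\begin{lemma}\label{lem:small}
Let $L=o(\eps^2N)$. Whp the following holds for every subgraph of the skeleton with at most $L$ edges and minimum degree at least 2. If all its edges between vertices of degree 2 are even, then it is a disjoint union of cycles.
\end{lemma}

\begin{proof}
Consider a connected counterexample with $l$ edges. It consists of $r\ge2$ paths between $b\le2r/3$ vertices of degree at least 3, and at least $l-2r$ specified edges must be even. Choose the $b$ vertices with their half-edges, the pairing of these half-edges, the path lengths, and the interior vertices. The expected number of such subgraphs is at most
\[
\sum_{b\le2r/3}\frac{(\sum_u2^{d_u})^b}{b!}\,(2r)^r\binom{l-1}{r-1}\frac{(2M\nu)^{l-r}p_0^{\,l-2r}}{(2M-2l)^l}
\le\Big(\frac{Cr}N\Big)^{r/3}\binom{l-1}{r-1}\Big(1-\frac\eps4\Big)^l.
\]
Summed over $l\le L$, the last two factors give at most $\min\{4/\eps,eL/r\}^r\le(CL/(\eps^2r))^{r/3}$. The total is at most $\sum_{r\ge2}(CL/(\eps^2N))^{r/3}=o(1)$.
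\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:K}(1)]
We will show that, with probability arbitrarily close to 1, the whole kernel is supported on $o(\eps^2N)$ skeleton edges. Let us first see why this suffices.

The support has minimum degree at least 2. At a vertex of degree 2 in the support, every kernel vector has $x=0$, because some incident edge lies outside the support. An odd edge between two such vertices would carry $\xi=0$. So Lemma~\ref{lem:small} applies, and the support is a disjoint union of cycles of even edges. The lemma also shows that these cycles have no chords.

Each of them carries a one-dimensional space of kernel vectors, so its total length is divisible by 4. Conversely, every special cycle lies in the support. Hence $\corank A(H)=s(H)$.

\medskip\noindent\textbf{Step 1: Setting aside clusters.}
Fix a large constant $\theta$, and then a much larger constant $d$. We write $o_*(1)$ for a quantity that tends to zero as $N\to\infty$ and then $d\to\infty$. Reveal the rigid edges, which whp form an ensemble by Lemma~\ref{lem:rigid}.

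A \emph{cluster} is a tree of $d-2$ cubic vertices joined by even edges. For suitable fixed signs $\sigma_h$, its $d$ legs satisfy $x_h=\sigma_h\tau$ for some $\tau\in\R$, and $\sum\sigma_hj_h=0$. Starting from a fresh cubic piece and revealing $d-3$ joins produces a cluster with probability $2^{3-d}-o(1)$. So, with probability $1-o_*(1)$, boundedly many attempts produce $\theta$ clusters and meet only cubic pieces. Treat the clusters and the failed attempts as exceptional pieces.

Whp no two cluster legs are joined to each other. Given this, the other pieces are paired down to a system $\Z_0$ with $\theta d$ legs. These legs are split uniformly into groups $B_1,\dots,B_\theta$, one for each cluster. Reveal the parities of the remaining joins, and absorb $R_1$ or $R_2$ into the coordinates of each leg. Attaching cluster $i$ then imposes the conditions
\[
x_h=\sigma_h\tau\quad(h\in B_i)\quad\text{for some }\tau\in\R,\qquad\sum_{h\in B_i}\sigma_hj_h=0,
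\]
where the $\sigma_h$ are now independent random signs.

Let $\Z_i\subseteq\Z_0$ be the system after attaching $i$ clusters. Let $K_i$ be the subspace of $\Z_i$ on which $x_h=0$ for all remaining legs. Then $K_\theta$ is the kernel, and $\Z_i(\emptyset)\subseteq\Z_{i+1}(\emptyset)\subseteq K_{i+1}$.

\medskip\noindent\textbf{Step 2: Applying Proposition~\ref{prop:bounded}.}
Up to total variation distance $o(1)$, the space $K_0$ is obtained by replacing the clusters with $\theta d$ caps and pairing down completely. Apply the proposition to this ensemble, with an even $D\in\{\theta-1,\theta-2\}$. By part (2), $\X_D(\emptyset)\subseteq\Z_0(\emptyset)$. The last $D/2$ joins add at most $D$ dimensions. So, with probability at least $1-C\exp(-\theta^{1/100}/C)-o(1)$,
\begin{equation}\label{eq:start}
\dim K_0-\dim\Z_0(\emptyset)\le\theta-1.
\end{equation}

Similarly, for $i<\theta$, the system $\Z_i$ is obtained by pairing down an ensemble to $(\theta-i)d$ legs, up to the change of coordinates. Let $k=\lceil\log d\rceil$. A random quarter of the legs contains any given $k$ legs with probability at least $5^{-k}$. By part (1), with probability $1-o_*(1)$,
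\begin{equation}\label{eq:distance}
\text{every vector of $\Z_i\setminus\Z_i(\emptyset)$ is nonzero on more than $k$ legs.}
\end{equation}

\medskip\noindent\textbf{Step 3: Attaching one cluster.}
Condition on $\Z_i$ satisfying \eqref{eq:distance}. The group $B=B_{i+1}$ is a uniformly random set containing at least a $1/\theta$ fraction of its legs. We claim that with probability $1-o_*(1)$ we have $K_{i+1}\subseteq K_i$, and that the inclusion is strict if $K_i\ne\Z_i(\emptyset)$.

Suppose first that there is a vector $\mathbf v\in K_i\setminus\Z_i(\emptyset)$. With probability $1-o_*(1)$, at least $k/(2\theta)$ of the values $j_h(\mathbf v)$ with $h\in B$ are nonzero. By the Littlewood--Offord inequality, $\sum_{h\in B}\sigma_hj_h(\mathbf v)\ne0$ with probability $1-o_*(1)$. Then $\mathbf v\notin K_{i+1}$. Moreover, each vector of $K_{i+1}$ is orthogonal to $\mathbf v$ under the symplectic form. This forces its parameter $\tau$ to vanish, so it lies in $K_i$.

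Suppose instead that $K_i=\Z_i(\emptyset)$. The image of $\Z_i$ is then the graph $j=Ux$ of a symmetric matrix $U$. By \eqref{eq:distance}, every column of $U$ has at least $k$ nonzero off-diagonal entries. If $K_{i+1}\not\subseteq K_i$, then $\mathcal Q(\sigma):=\sum_{h,h'\in B}U_{hh'}\sigma_h\sigma_{h'}$ vanishes.

We use decoupling, as in \cite{CTV}. Split $B$ randomly into halves $B'$ and $B''$, and obtain $\tilde\sigma$ by resampling the signs on $B'$. By the Cauchy--Schwarz inequality,
\[
\Pr[\mathcal Q(\sigma)=0]^2\le\Pr[\mathcal Q(\sigma)=\mathcal Q(\tilde\sigma)].
\]
The difference $\mathcal Q(\sigma)-\mathcal Q(\tilde\sigma)$ is affine in the signs on $B''$. The coefficient of $\sigma_h$ is $2\sum_{h'\in B'}U_{h'h}(\sigma_{h'}-\tilde\sigma_{h'})$. With probability $1-o_*(1)$ this sum has at least $k/(4\theta)$ nonzero entries $U_{h'h}$, and so it is nonzero with probability $1-o_*(1)$. By Markov's inequality, at least half of the coefficients are nonzero with probability $1-o_*(1)$. One more application of the Littlewood--Offord inequality proves the claim.

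\medskip\noindent\textbf{Step 4: Conclusion.}
By Step 3, with probability $1-o_*(1)$ the quantity $\dim K_i-\dim\Z_i(\emptyset)$ decreases at each step until it reaches zero, and then stays there. With \eqref{eq:start}, this gives $K_\theta\subseteq K_{\theta-1}=\Z_{\theta-1}(\emptyset)$. By Proposition~\ref{prop:bounded}(3), with probability $1-o_*(1)$ this space is supported on $o(\eps^2N)$ joins.

It remains to count edges inside pieces. By \eqref{eq:tree}, a tree meets the support only if one of its legs does. Trees with at most five legs have at most two edges. By (E2), all other pieces have $o(\eps^2N)$ edges in total. Taking $\theta$ and then $d$ large completes the proof.
\end{proof}

\section{Failure of the formula}\label{sec:fail}

\begin{proof}[Proof of Theorem~\ref{thm:K}(2)]
By passing to subsequences, we may assume that $t$ is constant or tends to infinity. Condition on a degree sequence as in Lemma~\ref{lem:degrees}, with $n_4=O(\eps N)$. By Lemma~\ref{lem:lengths}(1), we may work in the length model.

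\medskip\noindent\textbf{Case 1: $t$ is constant.}
Whp the skeleton is cubic. With probability $\Omega(1)$, it consists of $t$ components, each formed by three parallel edges. By Lemma~\ref{lem:lengths}(1) and (3), with probability $\Omega(1)$ each component also has lengths congruent to $1,2,3$ modulo 4. Such a component has no special cycle. However, the contributions of its two odd edges cancel, which leaves a kernel vector with $x\ne0$. So $\corank A(H)>s(H)$.

\medskip\noindent\textbf{Case 2: $t\to\infty$.}
Here $\eps=O(N^{-1/3})$. Condition on the multiset of lengths, and on which half-edges belong to even edges. The even and odd half-edges are then paired uniformly and independently, and lengths are assigned uniformly within each parity class.

With probability at least $1/2$, the conditioned data have the following properties. There are $O(\eps N)$ edges of length at most 12, by Lemma~\ref{lem:lengths}(1). The degree sequence of the even edges satisfies the hypotheses of Theorem~\ref{thm:DHLS}, with limiting law $\mathrm{Bin}(3,1/2)$ and $\lambda=O(1)$. Indeed, this follows in the independent model from \eqref{eq:tails}, \eqref{eq:branching} and Chebyshev's inequality, and Lemma~\ref{lem:lengths}(2) transfers it.

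Fix a small $\eta>0$. With probability $\Omega(1)$, the even edges have a component $\mathcal C$ with surplus 3 and at most $\eta N^{2/3}$ vertices. By \eqref{eq:tails}, its vertices have at most $5\eta N^{2/3}$ half-edges. The conditional expected number of edges of length 1 with both ends in $\mathcal C$ is $O(\eta^2\eps N^{1/3})$, which is less than $1/2$ for small $\eta$. So with probability $\Omega(1)$ there are none, and then every cycle of $\mathcal C$ is induced in $H$.

Choose the three edges outside a spanning tree of $\mathcal C$, by a rule that depends only on the graph of even edges. Whp their lengths exceed 12. Shortening each of them by 4 or 6 gives eight outcomes, and this operation is boundedly many to one. By Lemma~\ref{lem:lengths}(3), it suffices to show that $\corank A(H)-s(H)$ is not the same for all eight.

Half the total length, taken modulo 2, is a linear functional $\chi$ on the cycle space $\mathbb F_2^3$ of $\mathcal C$. The eight outcomes realise all eight functionals. Let $\mathcal I\subseteq\mathbb F_2^3\setminus\{0\}$ be the nonempty set of cycles of $\mathcal C$. Ignoring isolated cycles, $s(H)=s_0+|\mathcal I\cap\ker\chi|$, where $s_0$ does not depend on $\chi$.

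The subdivision of $\mathcal C$ in $H$ is bipartite. Let $P$ be the side containing the branch vertices, and $P'$ the other side, so that $|P'|=|P|+2$. All neighbours of $P'$ lie in $P$. The $P'\times P$ submatrix of $A(H)$ has a one-dimensional kernel if $\chi=0$, and a trivial kernel otherwise. Let $k_0$ be the corank of the graph obtained by deleting $P\cup P'$, which does not depend on $\chi$.

If $\chi\ne0$, then every kernel vector vanishes on $P$. The equations at $P$ can then always be solved on $P'$, with two free parameters, so the corank is $k_0+2$. If $\chi=0$, the same argument bounds the corank by $1+k_0+3$.

Suppose that $\corank A(H)-s(H)$ does not depend on $\chi$. Then $\mathcal I$ meets all seven lines of the Fano plane in the same number of points. The incidence matrix of this plane is invertible, so $\mathcal I$ contains all seven points. Passing from $\chi\ne0$ to $\chi=0$ then increases $s(H)$ by 4, but increases the corank by at most 2. This contradiction completes the proof.
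\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} J. Aronson, A. Frieze and B. Pittel, \emph{Maximum matchings in sparse random graphs: Karp--Sipser revisited}, Random Structures Algorithms 12 (1998).

\bibitem{BLS} C. Bordenave, M. Lelarge and J. Salez, \emph{The rank of diluted random graphs}, Ann. Probab. 39 (2011).

\bibitem{BC} T. Budzinski and A. Contat, \emph{The critical Karp--Sipser core of Erd\H{o}s--R\'enyi random graphs}, arXiv:2412.04328.

\bibitem{BCC} T. Budzinski, A. Contat and N. Curien, \emph{The critical Karp--Sipser core of random graphs}, arXiv:2212.02463.

\bibitem{CEGHR} A. Coja-Oghlan, A. Erg\"ur, P. Gao, S. Hetterich and M. Rolvien, \emph{The rank of sparse random matrices}, Random Structures Algorithms 62 (2023).

\bibitem{CTV} K. Costello, T. Tao and V. Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. 135 (2006).

\bibitem{CV} K. Costello and V. Vu, \emph{On the rank of random sparse matrices}, Combin. Probab. Comput. 19 (2010).

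\bibitem{DGM} P. DeMichele, M. Glasgow and A. Moreira, \emph{On the rank, kernel, and core of sparse random graphs}, arXiv:2105.11718.

\bibitem{DHLS} S. Dhara, R. van der Hofstad, J. van Leeuwaarden and S. Sen, \emph{Critical window for the configuration model: finite third moment degrees}, Electron. J. Probab. 22 (2017); arXiv:1605.02868.

\bibitem{Erd} P. Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945).

\bibitem{FKSS} A. Ferber, M. Kwan, A. Sah and M. Sawhney, \emph{Singularity of the $k$-core of a random graph}, Duke Math. J. 172 (2023).

\bibitem{GKSS} M. Glasgow, M. Kwan, A. Sah and M. Sawhney, \emph{The exact rank of sparse random graphs}, J. Eur. Math. Soc. (2025), doi:10.4171/JEMS/1692; arXiv:2303.05435.

\bibitem{HMZ} R. van der Hofstad, N. M\"uller and H. Zhu, \emph{The asymptotic rank of adjacency matrices of weighted configuration models over arbitrary fields}, arXiv:2508.02813.

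\bibitem{Jan} S. Janson, \emph{The probability that a random multigraph is simple}, Combin. Probab. Comput. 18 (2009).

\bibitem{KS} R. Karp and M. Sipser, \emph{Maximum matchings in sparse random graphs}, Proc. 22nd IEEE Symposium on Foundations of Computer Science (1981).

\bibitem{Kim} J. H. Kim, \emph{Poisson cloning model for random graphs}, Proc. International Congress of Mathematicians (2006).

\bibitem{Kom} J. Koml\'os, \emph{On the determinant of $(0,1)$ matrices}, Studia Sci. Math. Hungar. 2 (1967).

\bibitem{KoS} V. Kostrykin and R. Schrader, \emph{Kirchhoff's rule for quantum wires}, J. Phys. A 32 (1999).

\bibitem{Mou} J.-C. Mourrat, \emph{Hamilton--Jacobi equations for finite-rank matrix inference}, Ann. Appl. Probab. 30 (2020).

\end{thebibliography}

\end{document}
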